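\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark*}{Remark}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\GL}{GL}
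\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}

\title{Bounds on multiplicities of arbitrary actions\\ of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over $\F_q$ with a Borel subgroup $B$, let $\Omega$ be any finite $G(\F_q)$-set, and let $k$ be any algebraically closed field. We prove that $\dim\Hom(L,k[\Omega])\le C\cdot|B(\F_q)\backslash\Omega|$ for every irreducible representation $L$ of $G(\F_q)$ over $k$, where $C$ depends only on the rank of $G$. If $q$ is invertible in $k$, this bound is attained up to a factor depending only on the rank, and it extends to all $\Ext$ groups.

In particular, the boundedness of multiplicities of spherical spaces over finite fields, proved for complex coefficients by Aizenbud--Avni and by Shechter, holds uniformly over all coefficient fields.
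\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a finite field $\F_q$ of characteristic $p$, and let $B\subset G$ be a Borel subgroup defined over $\F_q$. For a finite $G(\F_q)$-set $\Omega$ and an algebraically closed field $k$, put
\[
\mu_k(\Omega)=\max_L\ \dim\Hom_{G(\F_q)}(L,k[\Omega]),
\]
where $L$ ranges over the irreducible representations of $G(\F_q)$ over $k$. Aizenbud and Avni \cite{AA} conjectured that $\mu_\C(X(\F_q))$ is bounded independently of $q$ when $X$ is a spherical $G$-variety. They proved this in type $A$, and Shechter \cite{Sh} proved it in all types.

Their conjecture came from a more general expectation, explained in \cite[\S1.1]{AA}: all multiplicities should be controlled by those of the principal series, and hence by the number of Borel orbits. We prove that this is so for every action, algebraic or not, and for every field of coefficients.

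\begin{introtheorem}\label{thm:A}
For every $r$ there is a constant $C$ with the following property. If $G$ has rank $r$, $\Omega$ is a finite $G(\F_q)$-set, and $k$ is an algebraically closed field, then
\[
\mu_k(\Omega)\le C\cdot|B(\F_q)\backslash\Omega|.
\]
If the characteristic of $k$ is not $p$, then also $\mu_k(\Omega)\ge C^{-1}\cdot|B(\F_q)\backslash\Omega|$.
\end{introtheorem}

The upper bound holds for twisted and homological multiplicities as well.

\begin{introtheorem}\label{thm:B}
For every $r$ there is a constant $C$ with the following property. Let $G$ have rank $r$, let $H\subset G(\F_q)$ be any subgroup, and let $k$ be an algebraically closed field of characteristic $\ell\ne p$. Then, for every irreducible representation $L$ of $G(\F_q)$ over $k$, every character $\tau:H\to k^\times$, and every $i\ge0$,
\[
\dim H^i(H,L\otimes\tau)\le C\,(i+1)^{d-1}\cdot|H\backslash G(\F_q)/B(\F_q)|.
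\]
Here $d$ is the largest rank of an elementary abelian $\ell$-subgroup of $H$, and $d=0$ if $\ell=0$.
\end{introtheorem}

For a $G$-variety $X$, let $c(G,X)$ be the invariant of \cite{AA}, namely the number of geometric irreducible components of $\{(g,y)\in G\times(X\times G/B)\mid gy=y\}$.

\begin{introcorollary}\label{cor:C}
Let $G$ have rank $r$ and let $X$ be a spherical $G$-variety over $\F_q$. Then $\mu_k(X(\F_q))\le C\cdot c(G,X)$ for every $k$, with $C$ as in Theorem \ref{thm:A}. Consequently, if a reductive group scheme over $\Z$ acts on a scheme $X$ of finite type with spherical fibers, then $\mu_k(X(\F_q))$ is bounded independently of both $q$ and $k$.
\end{introcorollary}

\begin{remark*}\leavevmode
\begin{enumerate}
\item By Theorem \ref{thm:A}, the order of magnitude of $\mu_k(\Omega)$ is the same for all $k$ of characteristic different from $p$. For example, if $(G(\F_q),H)$ is a Gelfand pair over $\C$, then all of its modular and twisted multiplicities are bounded in terms of the rank.
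\item Theorem \ref{thm:B} fails for $\ell=p$. A maximal unipotent subgroup $H$ of $\SL_2(\F_q)$ has two orbits on the projective line, while $\dim H^1(H,\overline{\F}_p)=\log_pq$.
\item We do not try to optimize the constants, and we do not treat local fields.
\end{enumerate}
\end{remark*}

\subsection{Motivation and earlier work}

For algebraic representations, and for real groups, bounded multiplicities are characterized by the finiteness of the number of Borel orbits; see \cite{VK,KO}. Theorem \ref{thm:A} is a quantitative form of this criterion for finite groups. For symmetric pairs of finite and $p$-adic groups, bounds on complex multiplicities were obtained in \cite{AA2,Da}. Homological multiplicities of $p$-adic spherical spaces were studied in \cite{AS}. The case $H=G(\F_q)$, $i=1$ of Theorem \ref{thm:B} goes back to Guralnick and Tiep \cite{GT}.

To our knowledge, Theorem \ref{thm:A} is new already for $k=\C$. The method of \cite{AA,Sh} requires $\Omega$ to be the set of points of a variety, since it passes to extensions of $\F_q$. A general subgroup of $G(\F_q)$ does not come with such extensions.

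The modular case does not follow from the complex one by counting composition factors. For instance, $\A^2\setminus0$ is spherical for $\SL_2$, but the trivial representation occurs in a composition series of $\overline{\F}_\ell[\F_q^2\setminus0]$ at least $\ell^a$ times if $\ell^a$ divides $q-1$.

\subsection{Idea of the proof}

We may assume that $\Omega=G(\F_q)/H$. The first step is to bound the average over $H$ of a Deligne--Lusztig character. Elements with non-central semisimple part are treated by induction on $G$. This is possible because their connected centralizers fall into boundedly many $H$-conjugacy classes (see Lemma \ref{lem:classes}). What remains is a sum of a Green function over the unipotent elements of $H$, one for each maximal torus. We do not estimate these sums term by term. Instead, we note that each of them, taken with the correct sign, is close to the multiplicity of a generic irreducible representation, and so is almost non-negative. Their average is given by the Steinberg character and is small. Hence each of them is small.

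The second step replaces characters by the mod $\ell$ cohomology of a Deligne--Lusztig variety $D$. We stratify $D/H$ by the Sylow $\ell$-subgroups of the stabilizers, as one does in Smith theory. All strata but one come from smaller groups (see Lemma \ref{lem:strata}). Since $D$ is affine, the cohomology of the remaining stratum outside the middle degree is controlled by the other strata and by the boundary of $D$. The middle degree is then controlled by the Euler characteristic, which was bounded in the first step.

Finally, by a theorem of Bonnaf\'e and Rouquier \cite{BR}, every irreducible representation embeds in the lowest cohomology group of some Deligne--Lusztig variety. This gives the bound on $\Hom$, and dimension shifting gives the bound on $\Ext$.

\subsection{Structure of the paper}

In \S\ref{sec:char} we bound the multiplicities of Deligne--Lusztig characters (see Theorem \ref{thm:char}). In \S\ref{sec:cx} we bound those of Deligne--Lusztig complexes (see Theorem \ref{thm:cx}). The geometric facts needed for this are collected in Theorem \ref{thm:geo}. In \S\ref{sec:red} we deduce the results stated above. Appendix \ref{app} contains the proof of Theorem \ref{thm:geo}.

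\section{The case of Deligne--Lusztig characters}\label{sec:char}

\subsection{Formulation of the main result for characters}

We identify varieties with their $\overline\F_q$-points and write $F$ for the Frobenius map.

\begin{notation}\leavevmode
\begin{itemize}
\item $\Gamma=G^F$. We write $B=TU$, with $T$ an $F$-stable maximal torus and $U$ unipotent. The rank of $G$ is $r=\dim T$, its Weyl group is $W$, and its flag variety is $\cB=G/B$.
\item For a subgroup $H\subset\Gamma$, we put $b(G,H)=|H\backslash\cB^F|=|H\backslash\Gamma/B^F|$.
\item $N$ is the largest number of positive roots of a reductive group of rank $r$.
\item The word \emph{bounded} and the symbol $O(\cdot)$ refer to constants that depend only on $r$.
\end{itemize}
\end{notation}

There are finitely many root data of rank $r$, and all our inductions have boundedly many steps. Except in \S\S\ref{ssec:growth}--\ref{ssec:final}, we assume that $q$ is larger than a suitable bounded number; in particular $q\ge5^N$.

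For an $F$-stable maximal torus $S$ and a character $\theta:S^F\to\C^\times$, let $R_S^\theta$ be the Deligne--Lusztig character, and let $Q_S^G$ be its restriction to the unipotent elements. Every $S$ is $\Gamma$-conjugate to one of the standard tori $T_w$, $w\in W$. Let $\epsilon_w$ be the sign of $w$, and let $G_s$ be the connected centralizer of $s$. We use the following results of \cite[\S\S4, 6, 7]{DL}.

\begin{enumerate}
\item[(DL1)] If $su$ is a Jordan decomposition in $\Gamma$, then $u\in G_s$ and
\[
R_S^\theta(su)=\frac1{|G_s^F|}\sum_{x\in\Gamma,\ x^{-1}sx\in S}\theta(x^{-1}sx)\,Q^{G_s}_{xSx^{-1}}(u).
\]
Note that the sum has at most $|W|^2|G_s^F|$ terms.
\item[(DL2)] $\langle R_S^\theta,R_S^\theta\rangle\le|W|$. For fixed $S$, an irreducible character occurs in $R_S^\theta$ for at most $|W|$ characters $\theta$.
\item[(DL3)] If $\theta$ is in general position, i.e.\ its stabilizer in $N_\Gamma(T_w)/T_w^F$ is trivial, then $\epsilon_wR_{T_w}^\theta$ is an irreducible character.
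\item[(DL4)] The Steinberg character is $\St=|W|^{-1}\sum_w\epsilon_wR_{T_w}^1$. It vanishes on non-trivial unipotent elements, and $\St(1)\le|\cB^F|$.
\item[(DL5)] The regular character of $\Gamma$ is a linear combination of the functions $\sum_\theta R_{T_w}^\theta$, $w\in W$. These functions are supported on unipotent elements.
\end{enumerate}

The main result of this section is:

\begin{theorem}\label{thm:char}
For every subgroup $H\subset\Gamma$, every character $\tau:H\to\C^\times$, and every $S,\theta$,
\[
\frac1{|H|}\sum_{h\in H}R_S^\theta(h)\tau(h)=O(b(G,H)).
\]
\end{theorem}

\subsection{Centralizers of toral subgroups}\label{ssec:toral}

\begin{definition}
A subgroup $A\subset\Gamma$ is \emph{toral} if it is contained in a torus of $G$. In this case we put $G_A=C_G(A)^\circ$.
\end{definition}

We recall some standard facts (see \cite{Bo,SS}). The group $G_A$ is $F$-stable, connected, reductive, and of rank $r$, and $A\subset Z(G_A)$. If $M\subset G$ is any connected reductive subgroup of rank $r$, then $C_G(M)=Z(M)$ and $[N_G(M):M]\le|W|$. Only boundedly many such subgroups contain a given maximal torus.

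If $A\subset\Gamma$ has order prime to $p$ and lies in a Borel subgroup $B'$, then it lies in a maximal torus of $B'$. Moreover, $C_{B'}(A)$ is connected and is a Borel subgroup of $G_A$. For toral $A$, the fixed locus $\cB^A$ has at most $|W|$ connected components. Each of them is a $G_A$-orbit, and is identified with the flag variety of $G_A$ by $B'\mapsto B'\cap G_A$.

\begin{lemma}\label{lem:classes}
Let $H\subset\Gamma$ be a subgroup. The groups $G_A$, for toral $A\subset H$, form a bounded number of $H$-conjugacy classes.
\end{lemma}

The counting in the second step below is similar to that of maximal toric subgroups in \cite{LP}.

\begin{proof}
\emph{Step 1: $A$ is an $\ell$-group, for a given prime $\ell\ne p$.} Without changing $G_A$, we may enlarge $A$ to the Sylow $\ell$-subgroup of $H\cap Z(G_A)$. After conjugating, $A$ lies in a fixed Sylow $\ell$-subgroup $\Pi$ of $H$. Being a nilpotent group of order prime to $p$, $\Pi$ normalizes a maximal torus $T'$ \cite[II.5.16]{SS}. Put $\Pi_0=\Pi\cap T'$ and $A_1=A\cap\Pi_0$.

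The $\ell$-group $\Pi_0\cap Z(G_{A_1})$ centralizes $G_A$. It therefore lies in $Z(G_A)$, hence in $A$, and so it equals $A_1$. Since $G_{A_1}\supset T'$, there are boundedly many possibilities for $A_1$. Since $\Pi/\Pi_0$ embeds in $W$, the same holds for $A\Pi_0$. Given these two groups, $A/A_1$ is a complement to the abelian group $\Pi_0/A_1$ in $A\Pi_0/A_1$. The number of conjugacy classes of complements is $|H^1(A\Pi_0/\Pi_0,\Pi_0/A_1)|$. This group is killed by $|W|$ and has at most $r|W|$ generators. We obtain a bound that does not depend on $\ell$.

\emph{Step 2: all prime factors of $|A|$ are large.} Here a prime is called large if it is different from $p$ and greater than $2N$. For $h\in H$, let $h_+$ be the product of the $\ell$-parts of $h$ over all large $\ell$. Each group $G_A$ of this step contains one which is minimal among them, so it is enough to count the classes of minimal ones.

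Let $M=G_A$ be minimal. We may take $A=\{h_+\mid h\in H\cap Z(M)\}$. If $h\in H\cap M$, then $h_+$ lies in a maximal torus of $M$, so $\langle A,h_+\rangle$ is toral. By minimality, $h_+\in A$. The map $H\cap M\to A$, $h\mapsto h_+$, commutes with multiplication by $A$, so all its fibers have the same size. An element $a\in A$ satisfies $G_a=M$ unless it lies in the kernel of a root that is non-trivial on $A$. There are at most $N$ such kernels, each of index greater than $2N$. Thus $G_{h_+}=M$ for at least half of the elements $h\in H\cap M$. The number of $h\in H$ for which $G_{h_+}$ is $H$-conjugate to $M$ is therefore at least
\[
[H:N_H(M)]\cdot\frac{|H\cap M|}2\ge\frac{|H|}{2|W|}.
\]
Hence there are at most $2|W|$ classes of minimal groups.

\emph{Step 3: the general case.} We use induction on $\dim G$. If $A$ is central, then $G_A=G$. Otherwise, some Sylow subgroup $A'$ of $A$ is not central. By Steps 1 and 2, the proper subgroup $M=G_{A'}$ lies in one of boundedly many $H$-conjugacy classes. The group $A\subset H\cap M$ is toral in $M$, and $G_A=M_A$. We conclude by applying the induction hypothesis to $(M,H\cap M)$.
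\end{proof}

\begin{lemma}\label{lem:mono}
If $A\subset H$ is toral and $M=G_A$, then $b(M,H\cap M)=O(b(G,H))$.
\end{lemma}

\begin{proof}
Choose an $F$-stable Borel subgroup $B_M\subset M$ and an $F$-stable maximal torus in it. The sum of the positive coroots of $M$ is a cocharacter defined over $\F_q$. The associated parabolic subgroup $P\subset G$ is $F$-stable, and $P\cap M=B_M$. Thus $M^F/B_M^F$ embeds in $\Gamma/P^F$, and its image is fixed pointwise by $A$. Since $|H\backslash\Gamma/P^F|\le b(G,H)$, it is enough to bound the fibers of
\[
(H\cap M)\backslash M^F/B_M^F\longrightarrow H\backslash\Gamma/P^F.
\]
Fix $y\in\Gamma/P^F$. For each $x\in M^F/B_M^F$ in the $H$-orbit of $y$, choose $h_x\in H$ with $h_xx=y$. Then $h_xAh_x^{-1}$ lies in the stabilizer $H_y$. By Lemma \ref{lem:classes} for $H_y$, we can choose the $h_x$ so that $h_xMh_x^{-1}$ takes boundedly many values. Points $x$ with the same value lie in one orbit of $N_H(M)$. Such an orbit is a union of at most $|W|$ orbits of $H\cap M$.
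\end{proof}

\subsection{Proof of the main result for characters (Theorem \ref{thm:char})}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Put $b=b(G,H)$, $Z=H\cap Z(G)$, and
\[
\gamma_S(G,H)=\frac{|Z|}{|H|}\sum_{u\in H\text{ unipotent}}Q_S^G(u)\tau(u).
\]
We prove the theorem together with the estimate $\gamma_S(G,H)=O(b)$, by induction on $\dim G$.

Split the sum in the theorem according to the semisimple part $s\in H$ of $h$. Suppose that $M=G_s$ is a proper subgroup. By (DL1), the induction hypothesis, and Lemma \ref{lem:mono}, the terms with semisimple part $s$ add up to
\[
\frac{|H\cap M|}{|H\cap Z(M)|}\cdot O(b).
\]
At most $|H\cap Z(M)|$ elements $s$ have $G_s=M$, and $M$ has at most $[H:H\cap M]$ conjugates under $H$. So each $H$-conjugacy class of proper subgroups $M$ contributes $|H|\cdot O(b)$. By Lemma \ref{lem:classes}, there are boundedly many classes. For $s\in Z$ we have $R_S^\theta(su)=\theta(s)Q^G_S(u)$. We obtain
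\begin{equation}\label{eq:main}
\frac1{|H|}\sum_{h\in H}R_S^\theta(h)\tau(h)=
\begin{cases}
\gamma_S(G,H)+O(b)&\text{if }\theta\tau|_Z=1,\\
O(b)&\text{otherwise.}
\end{cases}
\end{equation}

We claim that there is a $\theta$ in general position with $\theta\tau|_Z=1$. Extend $\tau^{-1}|_Z$ to a character $\theta_0$ of $S^F$. Let $\Xi$ be the group of characters of $S^F/Z(G)^F$. Let $S_{ad}$ be the image of $S$ in the adjoint group, and let $r'=\dim S_{ad}$. The index of $S^F/Z(G)^F$ in $S_{ad}^F$ is bounded, so $q^{r'}=O(|\Xi|)$. A non-trivial element $v\in N_\Gamma(S)/S^F$ fixes at most $|\Xi^v|\le|(S_{ad}^v)^F|$ elements of the coset $\theta_0\Xi$. This number is $O(q^{r'-1})$, because $S_{ad}^v$ is a proper subgroup with boundedly many components. Since $q$ is large, the claim follows.

Choose such a character $\theta_w$ for each $T_w$. By (DL3), the number
\[
m_w=\frac{\epsilon_w}{|H|}\sum_{h\in H}R_{T_w}^{\theta_w}(h)\tau(h)
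\]
is a non-negative integer. By \eqref{eq:main}, $m_w=\epsilon_w\gamma_{T_w}(G,H)+O(b)$. By (DL4),
\[
\frac1{|W|}\sum_w\epsilon_w\gamma_{T_w}(G,H)=\frac{|Z|\St(1)}{|H|}\le\frac{|\cB^F|}{|H/Z|}\le b,
\]
where the last inequality holds because $Z$ acts trivially on $\cB$. Hence $\sum_wm_w=O(b)$, and so each $m_w$ is $O(b)$. It follows that $\gamma_{T_w}(G,H)=O(b)$ for every $w$, and \eqref{eq:main} gives the theorem.
\end{proof}

\section{The case of Deligne--Lusztig complexes}\label{sec:cx}

Fix a prime $\ell\ne p$ and an identification $\C\cong\overline{\mathbb Q}_\ell$. Until \S\ref{ssec:final}, we let $k=\overline\F_\ell$.

\begin{notation}\leavevmode
\begin{itemize}
\item $\HH_c(V,\mathcal F)$ and $\HH(V,\mathcal F)$ are the complexes of \'etale cohomology with and without compact support. We omit $\mathcal F$ when it is the constant sheaf $k$.
\item For a complex $K$, we put $\|K\|=\sum_i\dim H^i(K)$ and $\chi(K)=\sum_i(-1)^i\dim H^i(K)$.
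\item For a complex $K$ of representations of a finite group $\Delta$, we denote its derived invariants and derived coinvariants by $K^{h\Delta}$ and $K_{h\Delta}$.
\end{itemize}
\end{notation}

\subsection{Deligne--Lusztig varieties}

For each simple reflection $s$, fix a root homomorphism $\SL_2\to G$, and let $\dot s$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{definition}
A \emph{word} is a sequence $\bw=(s_1,\dots,s_n)$ of simple reflections with $0\le n\le N$. It need not be reduced. Put $w=s_1\cdots s_n$.
\begin{enumerate}
\item $\cG_\bw$ is the variety of galleries $(B_0,\dots,B_n)\in\cB^{n+1}$ in which $B_{i-1}$ and $B_i$ are in relative position $s_i$. Allowing also $B_{i-1}=B_i$ gives a projective variety $\overline\cG_\bw$.
\item $D_\bw\subset\cG_\bw$ and $\overline D_\bw\subset\overline\cG_\bw$ are defined by $B_n=F(B_0)$, and $j:D_\bw\to\overline D_\bw$ is the inclusion.
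\item For $I\subset\{1,\dots,n\}$, the word $\bw_I$ is obtained by deleting the letters with index in $I$. We identify $D_{\bw_I}$ with the locus in $\overline D_\bw$ where $B_{i-1}=B_i$ exactly for $i\in I$.
\item $Y_\bw=\{(g_0U,\dots,g_nU)\mid g_{i-1}^{-1}g_i\in U\dot s_iU,\ g_nU=F(g_0)U\}$. It is a $\Gamma$-equivariant torsor over $D_\bw$ under the finite group $T_\bw=\{t\in T\mid F(t)=w^{-1}tw\}$.
\item For a representation, or a complex of representations, $J$ of $T_\bw$, we denote by $\cL_J$ the associated $\Gamma$-equivariant sheaf, or complex, on $D_\bw$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:geo}
Let $\bw$ be a word of length $n$, let $I\subset\{1,\dots,n\}$, and let $\bv=\bw_I$.
\begin{enumerate}
\item\label{g:aff} $D_\bw$ is smooth, affine, and of pure dimension $n$.
\item\label{g:euler} As $\theta$ runs over the complex characters of $T_\bw$, the virtual representation $\sum_i(-1)^iH^i_c(D_\bw,\cL_\theta)$ runs over the Deligne--Lusztig characters attached to the characters of $T_w^F$.
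\item\label{g:one} Let $\theta:T_\bw\to k^\times$. The sheaves $R^aj_*\cL_\theta|_{D_\bv}$ vanish for $a>n$. They have $\Gamma$-equivariant filtrations, with at most $2^{|I|}$ quotients in total, each of the form $\cL_{\theta'}$ for a character $\theta'$ of $T_\bv$.
\item\label{g:free} There is a $\Gamma$-equivariant isomorphism $Rj_*\cL_{k[T_\bw]}|_{D_\bv}\cong\cL_J$, where $J$ is a complex such that $\bigoplus_aJ^a$ is a direct summand of $k[T_\bv]^{\oplus2^{|I|}}$.
\item\label{g:fix} Let $A\subset\Gamma$ be toral and let $\cC$ be a component of $\cB^A$. If the variety $\{x\in D_\bw^A\mid B_0\in\cC\}$ is non-empty, then it is $G_A^F$-equivariantly isomorphic to the variety $D_{\bw'}$ of the group $G_A$, for some word $\bw'$. The restriction of the equivariant torsor $Y_\bw$ to it is isomorphic to $Y_{\bw'}$.
\end{enumerate}
\end{theorem}

These statements are variants of results in \cite{DL,BR,BR2,BDR}. We prove them in Appendix \ref{app}. By (\ref{g:aff}), Artin's vanishing theorem, and Poincar\'e duality, every local system $\cL$ on $D_\bw$ satisfies
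\begin{equation}\label{eq:artin}
H^i_c(D_\bw,\cL)=0\ \text{ for }i<n,\qquad H^i(D_\bw,\cL)=0\ \text{ for }i>n.
\end{equation}
Since $\overline D_\bw$ is projective, the cone of $\HH_c(D_\bw,\cL)\to\HH(D_\bw,\cL)$ is an iterated extension of the complexes
\begin{equation}\label{eq:cone}
\HH_c\big(D_{\bw_I},Rj_*\cL|_{D_{\bw_I}}\big),\qquad I\ne\emptyset.
\end{equation}

\subsection{Formulation of the main result for complexes}

For $\theta:T_\bw\to k^\times$, put $\sR_{\bw,\theta}=\HH_c(D_\bw,\cL_\theta)[n]$. This is a complex of representations of $\Gamma$ with no cohomology in negative degrees. The main result of this section is:

\begin{theorem}\label{thm:cx}
For every subgroup $H\subset\Gamma$, every character $\tau:H\to k^\times$, and every $i\ge0$,
\[
\dim H^i(H,\sR_{\bw,\theta}\otimes\tau)=O\big((i+1)^r\,b(G,H)\big).
\]
\end{theorem}

\subsection{Stratification by stabilizers}

Fix $H,\tau,\bw,\theta$. Write $D=D_\bw$ and $\cL=\cL_\theta\otimes\tau$, and let $\pi:D\to D/H$ be the quotient map. For an $H$-stable locally closed subset $V\subset D$, put
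\[
E(V)=\HH_c\big(\pi(V),(\pi_*\cL)^H\big).
\]
Let $A_0$ be the Sylow $\ell$-subgroup of $H\cap Z(G)$. It acts trivially on $\overline D_\bw$. It also acts trivially on $\cL$, because an $\ell$-group has no non-trivial characters over $k$.

Let $x=(B_0,\dots,B_n)\in D$ and let $A$ be a Sylow $\ell$-subgroup of the stabilizer $H_x$. Since $H_x\subset B_0$, the group $A$ is toral and has a normal complement in $H_x$. Each $B_i$ contains $A$, hence contains $Z(G_A)$. Therefore
\begin{equation}\label{eq:closed}
A\text{ is the Sylow $\ell$-subgroup of }H\cap Z(G_A).
\end{equation}
In particular $A\supset A_0$, and $G_A\ne G$ unless $A=A_0$.

\begin{definition}
For a toral $\ell$-subgroup $A\subset H$ and a component $\cC$ of $\cB^A$, let
\[
D_{A,\cC}=\{x\in D\mid A\text{ is a Sylow $\ell$-subgroup of }H_x,\text{ and }B_0\in\cC\}.
\]
A \emph{stratum} is a non-empty set of the form $H\cdot D_{A,\cC}$. We put $D^\circ=D_{A_0,\cB}$.
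\end{definition}

By Sylow's theorem, the strata form a partition of $D$. The set where $|H_x|$ is divisible by $\ell^m$ is closed. In the set where the $\ell$-part of $|H_x|$ is exactly $\ell^m$, the strata are closed and disjoint. Thus $D^\circ$ is open, and $D$ has a filtration by closed $H$-stable subsets whose successive differences are the strata. By \eqref{eq:closed} and Lemma \ref{lem:classes}, the number of strata is bounded.

\begin{lemma}\label{lem:strata}
Let $V=H\cdot D_{A,\cC}$ be a stratum and let $H_A=H\cap G_A$.
\begin{enumerate}
\item $E(V)$ is isomorphic to the complex $E(D_{\bw'}^\circ)$ formed for $G_A$, $H_A$, $\tau|_{H_A}$, and some $\bw',\theta'$.
\item Let $\Delta$ be $H$ or $H/A_0$. The $i$-th cohomology groups of $\HH_c(V,\cL)^{h\Delta}$ and of $\HH_c(V,\cL)_{h\Delta}$ have dimension at most $(|i|+2n+1)^r\|E(V)\|$.
\item If $V=D^\circ$ and $\Delta=H/A_0$, then both of these complexes are isomorphic to $E(D^\circ)$.
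\end{enumerate}
\end{lemma}

\begin{proof}
Write $V'=D_{A,\cC}$. Suppose that $x\in D^A$. Since $C_{B_0}(A)$ is connected, the stabilizer of $x$ in $H_A$ is $C_{H_x}(A)$. The Sylow $\ell$-subgroups of $H_x$ are abelian, so $A$ is a Sylow subgroup of $H_x$ if and only if it is a Sylow subgroup of $C_{H_x}(A)$. By \eqref{eq:closed} and Theorem \ref{thm:geo}(\ref{g:fix}), $V'$ is the variety $D^\circ_{\bw'}$ for $(G_A,H_A)$, and $\cL|_{V'}\cong\cL_{\theta'}\otimes\tau$.

We claim that the finite surjection $V'/H_A\to\pi(V)$ is injective. Suppose that $x$ and $hx$ lie in $V'$, with $h\in H$. After multiplying $h$ on the right by an element of $H_x$, we may assume that $h$ normalizes $A$. For $B'\in\cC$, the canonical projection $B'\to T$ restricts to an injection $A\to T$ that does not depend on $B'$. Comparing $B'=B_0$ with $B'=hB_0h^{-1}$ shows that $h$ centralizes $A$. Since $\cC$ is a $G_A$-orbit, $h\in G_A\cdot C_{B_0}(A)=G_A$. This proves the claim.

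Consider the natural map of sheaves of $H$-modules on $\pi(V)$
\begin{equation}\label{eq:compare}
\pi_*(\cL|_V)\longrightarrow\Ind_{H_A}^H\pi_*(\cL|_{V'}).
\end{equation}
By the claim, its stalk at $\pi(x)$, for $x\in V'$, is induced from the map of $H_x$-modules $\cL_x\to\Ind_{C_{H_x}(A)}^{H_x}\cL_x$. Let $H'$ be the normal complement to $A$ in $H_x$. Its order is prime to $\ell$, so $H'=C_{H'}(A)\cdot[H',A]$. As $\cL_x$ is one-dimensional, $\cL_x^{H'}=\cL_x^{C_{H'}(A)}$. Hence the map of $H_x$-modules is an isomorphism on $H'$-invariants. It follows that \eqref{eq:compare} induces isomorphisms on all homology and cohomology sheaves of $\Delta$. In degree zero, this proves (1).

The group $A$ is central in $H_A$ and acts trivially on $\pi_*(\cL|_{V'})$. The stalks of this sheaf are projective over $H_A/A$, so its invariants and coinvariants are isomorphic. Let $\bar A$ be the image of $A$ in $\Delta$. By Shapiro's lemma and the Hochschild--Serre spectral sequence, the $a$-th cohomology and homology sheaves of $\Delta$ with coefficients in $\pi_*(\cL|_V)$ are the restrictions to $\pi(V)$ of
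\[
(\pi_*\cL)^H\otimes H^a(\bar A,k)\qquad\text{and}\qquad(\pi_*\cL)^H\otimes H_a(\bar A,k).
\]
The abelian group $\bar A$ has at most $r$ generators, so the second factors have dimension at most $(a+1)^r$. The hypercohomology spectral sequences on $\pi(V)$ now give (2). They also give (3), since in that case $\bar A$ is trivial.
\end{proof}

\subsection{Proof of the main result for complexes (Theorem \ref{thm:cx})}

\begin{proof}[Proof of Theorem \ref{thm:cx}]
Put $b=b(G,H)$. By Lemma \ref{lem:strata}(2), it is enough to show that $\|E(V)\|=O(b)$ for every stratum $V$. We use induction on $\dim G$ and, for fixed $G$ and $H$, on $n$. If $V\ne D^\circ$, then $G_A\ne G$, and the assertion follows from Lemma \ref{lem:strata}(1), the induction hypothesis, and Lemma \ref{lem:mono}. It remains to treat $D^\circ$.

Let $\Delta=H/A_0$. Call a complex $K$ of representations of $\Delta$ \emph{small} if $H^i(K^{h\Delta})$ and $H^i(K_{h\Delta})$ have dimension $O((|i|+1)^rb)$ for all $i$. Consider the maps
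\[
\HH_c(D^\circ,\cL)\longrightarrow\HH_c(D,\cL)\longrightarrow\HH(D,\cL).
\]
The cone of the first map is an iterated extension of the complexes $\HH_c(V,\cL)$ with $V\ne D^\circ$. It is small by Lemma \ref{lem:strata}(2). By \eqref{eq:cone} and Theorem \ref{thm:geo}(\ref{g:one}), the cone of the second map is an iterated extension of at most $3^n$ complexes $\HH_c(D_\bv,\cL_{\theta'}\otimes\tau)[-a]$, with $\bv$ shorter than $\bw$ and $0\le a\le n$. It is small by the induction on $n$ and Lemma \ref{lem:strata}(2).

By \eqref{eq:artin}, $\HH_c(D,\cL)^{h\Delta}$ has no cohomology in degrees below $n$, and $\HH(D,\cL)_{h\Delta}$ has none in degrees above $n$. The cohomology of $E(D^\circ)$ lies in degrees $0,\dots,2n$. Using both descriptions of $E(D^\circ)$ in Lemma \ref{lem:strata}(3), we get
\begin{equation}\label{eq:off}
\dim H^i(E(D^\circ))=O(b)\qquad\text{for }i\ne n.
\end{equation}

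Let $\tilde\theta$ and $\tilde\tau$ be the lifts of $\theta$ and $\tau$ of order prime to $\ell$, with values in the ring of integers of a finite extension of $\mathbb Q_\ell$. Put $\tilde\cL=\cL_{\tilde\theta}\otimes\tilde\tau$. The group $H_x$ acts trivially on $\tilde\cL_x$ if and only if it acts trivially on $\cL_x$. Hence $(\pi_*\tilde\cL)^H$ is a flat lift of $(\pi_*\cL)^H$. By Theorems \ref{thm:geo}(\ref{g:euler}) and \ref{thm:char},
\[
\chi(E(D))=\sum_i(-1)^i\dim H^i_c(D,\tilde\cL\otimes\overline{\mathbb Q}_\ell)^H=O(b).
\]
Subtracting the contributions of the other strata gives $\chi(E(D^\circ))=O(b)$. Together with \eqref{eq:off}, this shows that $\|E(D^\circ)\|=O(b)$.
\end{proof}

\section{Reduction to Deligne--Lusztig complexes}\label{sec:red}

\subsection{Irreducible representations and Deligne--Lusztig complexes}

The reduction rests on the following proposition.

\begin{proposition}\label{prop:simple}\leavevmode
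\begin{enumerate}
\item Every irreducible representation $L$ of $\Gamma$ over $k$ embeds in some $H^0(\sR_{\bw,\theta})$.
\item The reduction modulo $\ell$ of an irreducible complex representation of $\Gamma$ has bounded length.
\item The representation $\bigoplus_iH^i(\sR_{\bw,\theta})$ has bounded length.
\end{enumerate}
\end{proposition}

Part (1) is essentially contained in \cite{BR}. We do not claim (2) as new either: the function $\lambda$ below plays the role of the character of a tilting representation, as constructed by Eteve \cite{Et} and independently by Zhu, and stronger results on unipotent decomposition matrices appear in \cite{Et2}. We give a direct proof of all three parts.

\begin{proof}
The stabilizers in $\Gamma$ of points of $Y_\bw$ are $p$-groups. So $\HH_c(Y_\bw)$ is the reduction of a perfect complex of $\Z_\ell[\Gamma]$-modules \cite{Ri}, and $\HH(Y_\bw)$ is perfect by duality. For a finite-dimensional representation $M$ of $\Gamma$ and a word $\bw$ of length $n$, put
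\[
\Phi_\bw(M)=(\HH_c(Y_\bw)\otimes M)^{h\Gamma}[n],\qquad\Psi_\bw(M)=(\HH(Y_\bw)\otimes M)^{h\Gamma}[n].
\]
Derived invariants and coinvariants agree on perfect complexes. Hence, by \eqref{eq:artin}, $\Phi_\bw(M)$ lies in degrees $\ge0$ and $\Psi_\bw(M)$ lies in degrees $\le0$. By \eqref{eq:cone} and Theorem \ref{thm:geo}(\ref{g:free}),
\begin{equation}\label{eq:bdry}
\big\|\operatorname{Cone}(\Phi_\bw(M)\to\Psi_\bw(M))\big\|\le\sum_{I\ne\emptyset}2^{|I|}\,\|\Phi_{\bw_I}(M)\|.
\end{equation}
If $\varphi$ is the Brauer character of $M$, then Theorem \ref{thm:geo}(\ref{g:euler}) gives
\begin{equation}\label{eq:brauer}
\chi(\Phi_\bw(M))=\frac{(-1)^n}{|\Gamma|}\sum_{u\text{ unipotent}}\varphi(u)\sum_\theta R_{T_w}^\theta(u).
\end{equation}
By (DL5), if $M\ne0$, then $\Phi_\bw(M)\ne0$ for some $\bw$.

(1) Choose a shortest word with $\Phi_\bw(L^*)\ne0$. By \eqref{eq:bdry}, $\Phi_\bw(L^*)\cong\Psi_\bw(L^*)$, so this complex is concentrated in degree $0$. Thus there is a non-zero morphism $L\to\HH_c(Y_\bw)[n]$ in the derived category. Its target is an iterated extension of the complexes $\sR_{\bw,\theta}$. Hence there is a non-zero morphism $L\to\sR_{\bw,\theta}$ for some $\theta$, and it embeds $L$ in $H^0(\sR_{\bw,\theta})$.

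(2) Let $a_n(M)$ and $\chi_n(M)$ be the sums of $\|\Phi_\bw(M)\|$ and of $\chi(\Phi_\bw(M))$ over all words of length $n$. The total dimension of the cohomology of $\Phi_\bw(M)$ in positive degrees is at most the left side of \eqref{eq:bdry}. So there is a bounded $c$ such that $\chi_n(M)\ge a_n(M)-c\sum_{m<n}a_m(M)$ for all $n$ and $M$. Therefore
\[
\lambda(M):=\sum_{n=0}^N(c+1)^{N-n}\chi_n(M)\ \ge\ \sum_{n=0}^Na_n(M).
\]
The function $\lambda$ is additive in short exact sequences, and it is at least $1$ on irreducible representations. Hence the length of $M$ is at most $\lambda(M)$. If $M$ is the reduction of an irreducible complex representation, then $\lambda(M)$ is bounded by \eqref{eq:brauer} and (DL2).

(3) We use induction on $n$. By \eqref{eq:artin}, \eqref{eq:cone}, and Theorem \ref{thm:geo}(\ref{g:one}), the total length of the $H^i(\sR_{\bw,\theta})$ with $i>0$ is bounded. The alternating sum of all the $H^i(\sR_{\bw,\theta})$ is, up to sign, the reduction of a Deligne--Lusztig character. By (2) and (DL2), the alternating sum of their lengths is bounded. So the length of $H^0(\sR_{\bw,\theta})$ is bounded too.
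\end{proof}

\subsection{Growth in the cohomological degree}\label{ssec:growth}

The next lemma reduces Theorem \ref{thm:B} to boundedly many degrees. It uses standard Koszul complexes; parameters of bounded degree serve a similar purpose in \cite{Sy}.

\begin{lemma}\label{lem:growth}
Let $H\subset\GL_m(\overline\F_q)$ be a finite group of order divisible by $\ell$. Let $d\le m$ be the largest rank of an elementary abelian $\ell$-subgroup of $H$, and let $e=2\cdot m!$. For every finite-dimensional representation $M$ of $H$ over $k$,
\[
\dim H^i(H,M)\le2^d(de+1)\,(i+1)^{d-1}\max_{a\le de}\dim H^a(H,M).
\]
\end{lemma}

\begin{proof}
The inclusion $H\subset\GL_m(\overline\F_q)$ has \'etale Chern classes $c_a\in H^{2a}(H,k)$, $1\le a\le m$ \cite{Gr}. An elementary abelian $\ell$-subgroup is diagonalizable, so its cohomology is finite over the ring generated by the $c_a$. By Quillen's theorem \cite{Qu}, the same holds for $H^*(H,k)$, and this ring has Krull dimension $d$. By Noether normalization, there are linear combinations $\zeta_1,\dots,\zeta_d\in H^e(H,k)$ of the classes $c_a^{m!/a}$ over which $H^*(H,k)$ is finite.

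Put $M_0=M$, and let $M_a$ be the cone of $\zeta_a:M_{a-1}[-e]\to M_{a-1}$. Then $M_d$ is an iterated extension of $2^d$ copies of $M$, placed in degrees between $0$ and $de$. For every irreducible representation $M'$ of $H$, the $k[\zeta_1,\dots,\zeta_d]$-module $\Ext^*_H(M',M_d)$ is finitely generated by the Evens--Venkov theorem. By the long exact sequences, it is killed by a power of each $\zeta_a$, so it is finite-dimensional. Thus the minimal injective resolution of $M_d$ is finite. Injective $k[H]$-modules are projective, so this resolution ends in the top cohomological degree of $M_d$. Consequently,
\[
\|M_d^{hH}\|\le2^d(de+1)\max_{a\le de}\dim H^a(H,M).
\]
Let $P_a(t)=\sum_i\dim H^i(H,M_a)t^i$. The long exact sequences give $P_{a-1}(t)\le P_a(t)/(1-t^e)$, coefficient by coefficient. Hence $P_0(t)\le P_d(t)/(1-t^e)^d$. The coefficient of $t^i$ in $(1-t^e)^{-d}$ is at most $(i+1)^{d-1}$, and the lemma follows.
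\end{proof}

\subsection{Proof of the main results (Theorems \ref{thm:A} and \ref{thm:B})}\label{ssec:final}

Irreducible representations and characters of a finite group are defined over the algebraic closure of the prime field. Multiplicities in characteristic $0$ agree with those in characteristic $\ell$ for $\ell\nmid p|\Gamma|$. So we may assume that $k$ is the algebraic closure of a finite field.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $b=b(G,H)$ and $m_i=\max_L\dim H^i(H,L\otimes\tau)$. Over $\overline\F_q$, the group $G$ has a faithful representation of bounded dimension. By Lemma \ref{lem:growth}, it is therefore enough to bound $m_i/b$ in terms of $r$ and $i$. If $q$ is bounded, then so is $|\Gamma|$, and this is clear. So we may assume that $q$ is large.

Given $L$, choose a morphism $L\to\sR_{\bw,\theta}$ as in Proposition \ref{prop:simple}(1), and let $K$ be its cone. The cohomology of $K$ lies in non-negative degrees. By Proposition \ref{prop:simple}(3), its total length is bounded. The exact sequence
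\[
H^{i-1}(H,K\otimes\tau)\longrightarrow H^i(H,L\otimes\tau)\longrightarrow H^i(H,\sR_{\bw,\theta}\otimes\tau)
\]
and Theorem \ref{thm:cx} give
\[
m_i=O\Big((i+1)^r\,b+\sum_{a<i}m_a\Big).
\]
The assertion follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For the upper bound we may assume that $\Omega=\Gamma/H$. Then $\Hom_\Gamma(L,k[\Omega])=(L^*)^H$ and $|B^F\backslash\Omega|=b(G,H)$. If the characteristic of $k$ is not $p$, we apply Theorem \ref{thm:B} with $i=0$. If it is $p$, then $L^{U^F}\ne0$, so $L$ contains a $B^F$-stable line. Thus $L$ is a quotient of a representation induced from a character of $B^F$, and Mackey's formula gives the bound with constant $1$.

For the lower bound, assume that the characteristic of $k$ is not $p$. We have
\[
|B^F\backslash\Omega|=\dim\Hom_\Gamma(k[\cB^F],k[\Omega])\le\operatorname{length}(k[\cB^F])\cdot\mu_k(\Omega).
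\]
This length is bounded. For bounded $q$ this is clear, and for large $q$ it is Proposition \ref{prop:simple}(3) for the empty word.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
A spherical variety has finitely many $B$-orbits (see \cite[\S2.1]{AA}). The variety in the definition of $c(G,X)$ is $G\times^BX_B$, where $X_B=\{(g,x)\in B\times X\mid gx=x\}$. The part of $X_B$ above an orbit $Bx$ has pure dimension $\dim B$, and its components correspond to the conjugacy classes of the component group $\pi_0(B_x)$ of the stabilizer. So $c(G,X)$ is the total number of these classes.

By Lang's theorem, for $x\in X^F$, the number of $B^F$-orbits in $(Bx)^F$ is the number of $F$-twisted conjugacy classes of $\pi_0(B_x)$. This equals the number of $F$-stable conjugacy classes. Hence $|B^F\backslash X^F|\le c(G,X)$, and Theorem \ref{thm:A} applies. The last assertion holds because the number of geometric irreducible components is bounded in the fibers of a scheme of finite type over $\Z$.
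\end{proof}

\appendix
\section{Geometry of Deligne--Lusztig varieties}\label{app}

In this appendix we prove Theorem \ref{thm:geo}.

\subsection{Euler characteristics and fixed points}

Let $\mathcal E_0$ and $\mathcal E_n$ be the pullbacks to $\cG_\bw$ of the $T$-torsor $G/U\to\cB$ along $B_0$ and $B_n$. Given a gallery, a lift $g_0U$ of $B_0$ extends uniquely to lifts $g_iU$ of the $B_i$ with $g_{i-1}^{-1}g_i\in U\dot s_iU$. This defines a $G$-equivariant isomorphism $\kappa:\mathcal E_0\to\mathcal E_n$ with $\kappa(yt)=\kappa(y)\,w^{-1}tw$, and
\[
Y_\bw=\{y\in\mathcal E_0|_{D_\bw}\mid\kappa(y)=F(y)\}.
\]

\begin{lemma}\label{lem:rigid}
Let $\kappa':\mathcal E_0\to\mathcal E_n$ be a $G$-equivariant isomorphism over $\cG_\bw$ such that $\kappa'(yt)=\kappa'(y)\sigma(t)$ for some automorphism $\sigma$ of $T$. Then the equation $\kappa'(y)=F(y)$ defines a $\Gamma$-equivariant torsor isomorphic to $Y_\bw$.
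\end{lemma}

\begin{proof}
The torus $T$ fixes the gallery $(B,s_1B,\dots,wB)$, and equivariance at this point forces $\sigma(t)=w^{-1}tw$. So $\kappa'$ and $\kappa$ differ by a morphism $\cG_\bw\to T$. It is a constant $t_0$, because $\cG_\bw$ is an iterated affine line bundle over $\cB$. By Lang's theorem, there is $t\in T$ with $F(t)=\sigma(t)t_0$. Translation by $t$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}(\ref{g:euler})]
A gallery of reduced type is determined by its ends. So for reduced $\bw$ the assertion is the definition of the Deligne--Lusztig characters. For the same reason, and by Lemma \ref{lem:rigid}, we may replace a reduced segment of $\bw$ by another reduced expression of the same element. If $\bw$ is not reduced, we may therefore assume that $s_i=s_{i+1}$ for some $i$.

The locus $B_{i-1}=B_{i+1}$ is an affine line bundle over $D_{\bw_{\{i,i+1\}}}$. By the argument of Lemma \ref{lem:rigid}, the restriction of $Y_\bw$ to it is the pullback of $Y_{\bw_{\{i,i+1\}}}$. The complementary locus is a $\Gamma$-equivariant $\Gm$-torsor over $D_{\bw_{\{i\}}}$; let $f$ be its projection. The sheaf $\cL_\theta$ has rank one and order prime to $p$. So, over each component of the base, either it is non-constant on all fibers and $Rf_!\cL_\theta=0$, or it descends to the base. In the second case the only non-zero direct images are $R^1f_!\cL_\theta\cong R^2f_!\cL_\theta$. Thus this locus does not contribute to the equivariant Euler characteristic, and we conclude by induction on $n$.
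\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}(\ref{g:fix})]
Let $\alpha_i$ be the simple root of $s_i$. Suppose that $B_{i-1}\supset A$. Then $A$ acts on the projective line of type $s_i$ through $B_{i-1}$ by the character $A\to B_{i-1}\to T\xrightarrow{\alpha_i}\Gm$. This character depends only on the component of $\cB^A$ containing $B_{i-1}$. If it is trivial, the line lies in this component, and it is the line attached to a simple reflection of $G_A$. Otherwise, the line contains exactly one other fixed point $B_i$, and $B_i\cap G_A=B_{i-1}\cap G_A$.

Omitting the steps of the second kind, we identify the $A$-fixed galleries starting in $\cC$ with the variety $\cG_{\bw'}$ of $G_A$, for a word $\bw'$ of length at most $n$. All these galleries end in the same component of $\cB^A$. By the non-emptiness assumption, this component is $F(\cC)$. Hence the condition $B_n=F(B_0)$ is equivalent to $B_n\cap G_A=F(B_0\cap G_A)$, which defines $D_{\bw'}$.

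Choose $B_*\in\cC$ such that $B_*\cap G_A$ is $F$-stable. Let $U'$ be the unipotent radical of $B_*\cap G_A$, and let $y_*\in G/U$ be a lift of $B_*$. The maps $g\mapsto gy_*$ and $g\mapsto gF(y_*)$ identify $G_A/U'$ with the restrictions of $G/U$ to $\cC$ and to $F(\cC)$. Under these identifications, $F$ becomes the Frobenius map of $G_A/U'$, and $\kappa$ becomes an isomorphism as in Lemma \ref{lem:rigid} for $G_A$ and $\bw'$. That lemma completes the proof.
\end{proof}

\subsection{The boundary}

We may assume that $n\ge1$. The following construction is a version of the one in \cite{BR2}.

Let $P_i\supset B$ be the minimal parabolic subgroup of type $s_i$, and let $\widetilde P_i$ be the semidirect product of $\SL_2$ with the unipotent radical of $P_i$. The group $\widetilde P_i$ contains $U$ and maps to $P_i$. The conjugation action $x\mapsto x^t=t^{-1}xt$ of $T$ lifts to it. Let $c:\widetilde P_i\to\A^1$ be the lower left entry of the $\SL_2$-component, and put $h(z)=\operatorname{diag}(z,z^{-1})$. The function $c$ is smooth and $U$-bi-invariant. Its fiber over $1$ maps isomorphically onto $U\dot s_iU$, and $c(x^th(z))=\alpha_i(t)\,z\,c(x)$.

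For $(t,z)\in T\times\Gm^n$, put $t_0=t$ and $t_i=t_{i-1}\alpha_i^\vee(z_i)$. The formula
\[
[g,x_1,\dots,x_n]\cdot(t,z)=[gt,\ x_1^{t_0}h(z_1),\dots,x_n^{t_{n-1}}h(z_n)]
\]
makes $G\times^U\widetilde P_1\times^U\cdots\times^U\widetilde P_n/U$ a torsor over $\overline\cG_\bw$ under $T\times\Gm^n$. This action multiplies $gx_1\cdots x_nU$ on the right by $t_n$. Let $\widetilde D$ be the subvariety defined by $gx_1\cdots x_nU=F(g)U$. By Lang's theorem for $T$, it is a $\Gamma$-equivariant torsor over $\overline D_\bw$ under the group
\[
\Sigma=\{(t,z)\mid t_n=F(t)\}.
\]

The map $\mathbf c=(c(x_1),\dots,c(x_n)):\widetilde D\to\A^n$ is $\Gamma$-invariant. It is $\Sigma$-equivariant if $\Sigma$ acts on $\A^n$ by the characters $\eta_i=\alpha_i(t_{i-1})z_i$. It is also smooth. Indeed, the $U$-torsor over $\widetilde D$ obtained by choosing $g$ in its coset is the pullback of the Lang map $g\mapsto g^{-1}F(g)$ to $\widetilde P_1\times^U\cdots\times^U\widetilde P_n$, and the latter variety is smooth over $\A^n$. We obtain a smooth morphism of stacks
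\[
f:[\Gamma\backslash\overline D_\bw]\longrightarrow[\A^n/\Sigma].
\]
In particular, $\overline D_\bw$ is smooth of pure dimension $n$.

\begin{proof}[Proof of Theorem \ref{thm:geo}(\ref{g:one}) and (\ref{g:free})]
We have $t_i=s_i(t_{i-1})\alpha_i^\vee(\eta_i)$. So, by Lang's theorem, the characters $(z_i)_{i\in I}$ and $(\eta_i)_{i\notin I}$ define an \'etale surjection $\Sigma\to\Gm^n$ with kernel $T_\bv$.

Let $e_I\in\A^n$ have coordinates $0$ in $I$ and $1$ outside $I$. Its stabilizer is $\Sigma_I=\bigcap_{i\notin I}\ker\eta_i$, and the preimage of its orbit in $\overline D_\bw$ is $D_\bv$. In $\mathbf c^{-1}(e_I)$, the locus where $x_i\in U$ for all $i\in I$ is $Y_\bv$, compatibly with the inclusion $T_\bv\subset\Sigma_I$. Thus, on $[\Gamma\backslash D_\bv]$, the map $f$ factors through the map to $[e_I/T_\bv]$ that classifies $Y_\bv$. For $I=\emptyset$, the latter stack is the open substack $[\Gm^n/\Sigma]$.

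A representation $M$ of $T_\bw$ therefore defines a $\Sigma$-equivariant local system on $\Gm^n$. Let $J(M)$ be the stalk at $e_I$ of its derived direct image to $\A^n$, viewed as a complex of representations of $T_\bv$. Smooth base change along $f$ gives
\[
Rj_*\cL_M|_{D_\bv}\cong\cL_{J(M)}.
\]
The point $e_I$ has the open neighborhood $[\A^I/\Sigma_I]$ in $[\A^n/\Sigma]$. Hence $J(M)$ is the stalk at $0\in\A^I$ of the derived direct image of the local system $\mathcal M$ on $\Gm^I$ associated with $M$ and the $T_\bw$-covering $(\eta_i)_{i\in I}:\Sigma_I\to\Gm^I$.

The local system $\mathcal M$ is an iterated extension of Kummer sheaves. For a Kummer sheaf, the restriction map from its cohomology on $\Gm^I$ to the stalk at $0$ is an isomorphism, as one sees by reducing to $|I|=1$ with the K\"unneth formula. Moreover, this cohomology lies in degrees $0,\dots,|I|$ and has total dimension at most $2^{|I|}$. It follows that $J(M)\cong\HH(\Gm^I,\mathcal M)$. For $M=\theta$ we obtain (\ref{g:one}), since the irreducible representations of $T_\bv$ are characters.

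For $M=k[T_\bw]$ we obtain $J(M)\cong\HH(\Sigma_I)$, where $T_\bv$ acts by translations. This action is free, and $(z_i)_{i\in I}$ identifies the quotient with $\Gm^I$. So, for every character $\theta'$ of $T_\bv$, the complex $R\Hom_{T_\bv}(\theta',J(M))$ is the cohomology of a Kummer sheaf on $\Gm^I$, and its total dimension is at most $2^{|I|}$. Thus each indecomposable injective module occurs at most $2^{|I|}$ times in the whole minimal injective resolution $J$ of $J(M)$. This proves (\ref{g:free}).
\end{proof}

\subsection{Affineness}

We adapt the ampleness argument of \cite[\S9]{DL} to words that need not be reduced.

\begin{proof}[Proof of Theorem \ref{thm:geo}(\ref{g:aff})]
Smoothness was proved above, and we may assume that $n\ge1$. Index line bundles on $\cB$ by weights of the simply connected cover of the derived group, so that strictly dominant weights give ample bundles. Let $[\nu]_i$ be the pullback of the bundle of weight $\nu$ along $B_i$, and let $\delta$ be the half-sum of the positive roots.

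The diagonal of $\cB\times_{G/P_i}\cB$ is a divisor whose class has weights $(-s_i\delta,\delta)$. Indeed, both classes have bidegree $(1,1)$ on the fibers over $G/P_i$, and both restrict to the bundle of weight $\alpha_i$ on the diagonal. So the locus $B_{i-1}=B_i$ in $\overline D_\bw$ is the zero set of a section of $[\delta]_i-[s_i\delta]_{i-1}$. On $\overline D_\bw$ we have $[\delta]_n=[q\delta]_0$. Hence $\overline D_\bw\setminus D_\bw$ is the zero set of a section of
\[
\sum_{i=1}^n5^{n-i}\big([\delta]_i-[s_i\delta]_{i-1}\big)=[q\delta-5^{n-1}s_1\delta]_0+\sum_{i=1}^{n-1}5^{n-i-1}[5\delta-s_{i+1}\delta]_i.
\]
We have $\langle s_i\delta,\alpha^\vee\rangle\le4$ for every simple root $\alpha$, and $q\ge5^n$. So all the weights on the right are strictly dominant. Since $(B_0,\dots,B_{n-1})$ embeds $\overline D_\bw$ as a closed subvariety of $\cB^n$, this bundle is ample. Therefore $D_\bw$ is affine.
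\end{proof}

\end{document}
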